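\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{Charge Superselection Sectors for Scalar QED\\ on the Infinite Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

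\begin{abstract}
The thermodynamic limit of Hamiltonian scalar QED is studied on the cubic
lattice in $d\ge3$ space dimensions, for any value of the charge and any
uniformly convex polynomial potential. A pure vacuum is obtained as a limit
of ground states. Every classical electric field $C$ with finitely many
integer sources then defines an irreducible representation of the local
observables in which the Gauss law holds. Two such representations are
equivalent if and only if their total charges agree and
$(-\Delta)^{-1/4}(C-C')$ is square summable. Thus the charge superselection
rule survives the limit. In contrast to the finite lattice, however, each
value of the charge is carried by a continuum of sectors of positive energy.
\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum field theory, a superselection sector is an equivalence
class of irreducible representations of the local observables. Electric
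charge has a special place in this picture, because the Gauss law ties it to
a field extending to infinity. Buchholz \cite{Bu} showed, under general
hypotheses, that the asymptotic distribution of electric flux is itself
superselected. Lattice models allow one to prove statements of this kind in
the presence of interaction. For finite abelian gauge groups, charged sectors
were constructed in \cite{FrMa,BN}.

For scalar QED on a finite lattice, Kijowski, Rudolph and \'Sliwa \cite{KRS}
classified the faithful, irreducible and non-degenerate representations of
the observable algebra. The label is the total charge, and the distribution
of flux over the boundary plays no role. They left open what becomes of this
classification in the thermodynamic limit, and expected the answer to depend
on the dynamics. Spinor QED and QCD on finite lattices are treated in
\cite{KRT,KR}. Grundling and Rudolph \cite{GR1,GR2} later constructed
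observables, dynamics and ground states for QCD on an infinite lattice, with
fermionic matter.

In this paper we determine the thermodynamic limit of the sector structure
for the model of \cite{KRS}, when the potential is uniformly convex. This
covers $\frac12m^2|\phi|^2+\lambda|\phi|^4$ for all $m>0$, $\lambda\ge0$ and
all values of the charge $e$. The boundary fluxes of the finite lattice are
replaced by a classical electric field $C$ with finitely many integer
sources, of total charge $Q(C)$. Dressing the vacuum with $C$ in the manner
of Dirac \cite{Di} gives a representation $\pi_C$. We prove that $\pi_C$ is
irreducible and that
\begin{equation}\label{criterion}
\pi_C\simeq\pi_{C'}\quad\Longleftrightarrow\quad
Q(C)=Q(C')\ \text{ and }\ \|(-\Delta)^{-1/4}(C-C')\|<\infty
\end{equation}
(Theorem \ref{main}). No decay or regularity of $C$ is assumed. For square
summable $C$ the energy is non-negative, and at least $m$ if $Q(C)\ne0$.

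The closest earlier work is that of Fr\"ohlich and Marchetti \cite{FM1},
reviewed in \cite[Sect.~3.2]{FM2}. For the Euclidean lattice model, in
certain ranges of the couplings, they reconstruct charged Hilbert spaces from
Dirac-dressed correlation functions. They show that two such spaces are
orthogonal if the charges differ or if a Euclidean version of the norm in
(\ref{criterion}) diverges. The relevance of this norm to the interacting
model is therefore due to them. Orthogonal invariant subspaces may, however,
carry equivalent representations. What we add is the absence of any
intertwiner for the algebra of local observables, the converse implication,
and irreducibility. These are obtained in continuous time and without a small
parameter. For the free field, the norm in (\ref{criterion}) gives the
classical criterion for coherent photon states \cite{Ro}. Inequivalence of
dressings has also been shown for a free scalar model \cite{BDMRS} and for
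external currents \cite{DW}, and their orthogonality was recently computed
perturbatively in scalar QED \cite{SW}.

We use several known tools. The vacuum is described by a measure, as in
\cite{Ar}. Its existence and purity rest on the inequalities of Ginibre
\cite{Gi} and of Messager, Miracle-Sol\'e and Pfister \cite{MMP}. For the
application of correlation inequalities to gauge fields see \cite{BFS}. At
fixed gauge field the matter is controlled by convexity \cite{BL,HS}. Gauge
invariance then makes the vacuum polarization vanish to second order at zero
momentum, which is the familiar reason for the absence of screening
(cf.~\cite{BS}).

Section \ref{model} introduces the model and its functional integral. Section
\ref{algebra} contains the observable algebra, the vacuum and the
representations $\pi_C$. These are classified in Section \ref{sectors}, and
Section \ref{discussion} describes what remains open. Two lemmas on the
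functional integral are proved in Appendix \ref{appA}, and the convergence of
the ground states in Appendix \ref{appB}.

\section{Scalar QED on the Lattice}\label{model}

\subsection{Configurations and Hamiltonian}

We put $\hbar$ and the lattice spacing equal to one. Fix $d\ge3$, $e>0$ and a
real polynomial $V$ with $V(0)=0$ such that, for some $m>0$,
\begin{equation}\label{convex}
\phi\longmapsto V(|\phi|^2)-\tfrac12m^2|\phi|^2\quad\text{is convex on }\C .
\end{equation}
Fields on the links $b=(x,y)$ of $\Z^d$ are real and antisymmetric, and
$(g,h)=\sum_bg_bh_b$, with each link counted once. We write
$(\nabla\lambda)_{xy}=\lambda_y-\lambda_x$,
$\dv C(x)=\sum_{y\sim x}C_{xy}$, $B=\curl A$ and $U_b=e^{-ieA_b}$. The
lattice Laplacian $\Delta$ acts on each component. We put
\[
\|g\|_s=\|(-\Delta)^{s/2}g\|_{\ell^2},\qquad
\cN=\{g\in\ell^2:\|g\|_{-1/2}<\infty\}.
\]
The symbol of $(-\Delta)^{1/2}$ is
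$\omega(k)=2(\sum_j\sin^2(k_j/2))^{1/2}$. Since $\omega^{-1}$ is integrable,
finitely supported fields belong to $\cN$. They are dense in $\cN$.

Gauge transformations act by
$(A,\phi)\mapsto(A+\nabla\lambda,e^{ie\lambda}\phi)$. This is the convention
of \cite{KRS} with $\phi$ conjugated. Transformations with values in
$\frac{2\pi}e\Z$ do not act on $\phi$, and we divide them out from the start.
For $S\subset\Z^d$ let
\[
Y_S=\Bigl(\R^{\text{links in }S}\big/\nabla\bigl(\tfrac{2\pi}e\Z^S\bigr)\Bigr)
\times\C^S,\qquad Y=Y_{\Z^d}.
\]
These are abelian groups under addition. The class of $A$ is determined by
$U$ and the real-valued field $B$, so this is still the non-compact model.
The remaining gauge group $G=U(1)^{\Z^d}$ is compact.

For a cube $\Lambda$, let $\Lambda^1$ be the set of links with at least one
end in $\Lambda$. Let $\bar\Lambda$ be the cube enlarged by one layer, and
$\partial\Lambda=\bar\Lambda\setminus\Lambda$. The configurations
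$\tau=(g,z)$ with $g$ supported in $\Lambda^1$ and $z$ in $\Lambda$ form a
subgroup $Z_\Lambda\subset Y$. Adding such a $\tau$ is called a {\em local
shift}. Since $\partial\Lambda$ and $\Lambda^c$ are connected,
\begin{equation}\label{bundle}
\begin{aligned}
&Z_\Lambda\cong\Bigl(\R^{\Lambda^1}\big/\nabla\bigl(\tfrac{2\pi}e\Z^\Lambda\bigr)\Bigr)
\times\C^\Lambda,\\
&Y/Z_\Lambda=Y_{\Lambda^c},\qquad
Y_{\bar\Lambda}/Z_\Lambda=Y_{\partial\Lambda}.
\end{aligned}
\end{equation}

For cubes $\Lambda\subset\Lambda'$, we set $A=0$ off $\Lambda^1$ and $\phi=0$
off $\Lambda'$. Thus the electromagnetic field is enclosed by conducting
walls. The configuration space is
$Z_{\Lambda,\Lambda'}=Z_\Lambda\times\C^{\Lambda'\setminus\Lambda}$, and the
Hamiltonian is
\begin{equation}\label{ham}
\begin{aligned}
H_{\Lambda,\Lambda'}&=-\tfrac12\sum_j\partial_j^2+W,\\
W&=\tfrac12\sum_pB_p^2+\tfrac12\sum_{b=(x,y)}|\phi_x-U_b\phi_y|^2
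+\sum_xV(|\phi_x|^2).
\end{aligned}
\end{equation}
Here $j$ runs over the coordinates $A_b$, $\operatorname{Re}\phi_x$,
$\operatorname{Im}\phi_x$, and $E_b=-i\partial/\partial A_b$. A curl-free
field supported in $\Lambda^1$ is the gradient of a function supported in
$\Lambda$. Hence $Z_{\Lambda,\Lambda'}$ is a torus times a vector space, and
$W\ge0$ grows at least quadratically at infinity. It follows that
$H_{\Lambda,\Lambda'}$ has a unique positive normalized ground state
$\Omega$, which is smooth and decays exponentially with its derivatives
\cite{RS}. By uniqueness, $\Omega$ satisfies the Gauss law in $\Lambda$. Let
$\mu_{\Lambda,\Lambda'}$ be the measure with density $\rho=\Omega^2$.

A {\em cylinder function} is a function on some $Y_K$ with $K$ a cube. When
we call it smooth, we also require it to be bounded with bounded first
derivatives. A {\em monomial} is a cylinder function
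\[
f=e^{i(h,A)}\prod_x\phi_x^{n_x}\bar\phi_x^{n'_x},\qquad \dv h(x)\in e\Z ,
\]
with $h,n,n'$ finitely supported. Its {\em charge} is $\sum_x(n_x-n_x')$.

\subsection{The functional integral}

Let $t_0\ge2$ and $1/\eps$ be integers. Consider paths $X(t)=(A(t),\phi(t))$,
$t\in\eps\Z\cap[-t_0,t_0]$, modulo time-independent gauge transformations
with values in $\frac{2\pi}e\Z^\Lambda$. We write $\int dt$ for the sum over
$t$ with weight $\eps$ for $|t|<t_0$ and weight $1+\eps/2$ for $|t|=t_0$. Let
$\E=\E_{\Lambda,\Lambda'}$ be the expectation with weight $e^{-S}$, where
\[
S=\frac1{2\eps}\sum_t|X(t+\eps)-X(t)|^2+\int W(X(t))\,dt .
\]
Functions on $Y$ are evaluated at $X(0)$. The law of $X(0)$ has density
proportional to the square of
\[
\bigl(e^{-\eps W/2}e^{\eps\sum\partial_j^2/2}e^{-\eps W/2}\bigr)^{t_0/\eps}e^{-W}.
\]
By the Trotter formula, this law converges in total variation to
$\mu_{\Lambda,\Lambda'}$ when $\eps\to0$ and then $t_0\to\infty$.

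The constants $c,\kappa>0$ below depend only on $d,e,V$ and on their
subscripts. In particular, they do not depend on $\Lambda,\Lambda',\eps,t_0$.

Split $S=S_{em}(A)+S_{mat}(A,\phi)$. The second part depends on $A$ only
through the hopping terms
\[
P_b(t)=-\operatorname{Re}\bigl(\bar\phi_xU_b\phi_y\bigr)(t),
\]
and we put $J_b(t)=\partial P_b(t)/\partial A_b(t)$. Conditional expectation
given the whole path $A$ is denoted by $\E_A$. The following two lemmas are
proved in Appendix \ref{appA}.

\begin{lemma}\label{ginibre}
Let $f$ be a monomial located in $\Lambda_0\subset\Lambda$.
\begin{enumerate}
\item $\bigl|\E_{\Lambda,\Lambda'}(f\mid A\text{ outside }\Lambda_0^1)\bigr|
\le\E_{\Lambda_0,\Lambda'}f$.
\item $\E_{\Lambda,\Lambda'}f$ is non-negative, and does not increase when
hopping terms are deleted from $S$. In particular it is non-decreasing in
$\Lambda'$.
\end{enumerate}
\end{lemma}

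\begin{lemma}\label{mixing}
The following bounds hold for every path $A$. They remain true if the
$U_b(t)$ are replaced by any complex numbers of modulus at most one.
\begin{enumerate}
\item $\E_A|\phi_x(t)|^n\le(cn)^{n/2}$ for $n\ge1$.
\item For smooth $F$ depending on $\phi(0)$,
$\E_A|F-\E_AF|^2\le\sigma\,\E_A|\partial_\phi F|^2$. Here $\sigma$ depends
only on $m,\eps,t_0$, and tends to $1/2m$ as $\eps\to0$, $t_0\to\infty$.
\item Let $F$ be a polynomial in the variables $\phi_x(t),\bar\phi_x(t)$. Let
$v\in L^2(\E_A)$ depend only on variables at distance at least $R$ from those
of $F$, in the metric $|x-x'|_1+|t-t'|$. Then, with norms in $L^2(\E_A)$,
\[
|\Cov_A(F,v)|\le c\,e^{-\kappa R}\,\|v\|_2\sum_{x,t}\|\partial_{\phi_x(t)}F\|_2 .
\]
\end{enumerate}
\end{lemma}

\section{The Observable Algebra}\label{algebra}

\subsection{Local algebras}

Let $\cF(\Lambda)$ be the von Neumann algebra on $L^2(Y_{\bar\Lambda})$
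generated by the bounded functions and the shifts
$(T_\tau\Psi)(y)=\Psi(y+\tau)$, $\tau\in Z_\Lambda$. By (\ref{bundle}),
\[
\cF(\Lambda)\cong L^\infty(Y_{\partial\Lambda})\,\bar\otimes\,B(L^2(Z_\Lambda)).
\]
Identifying generators gives normal inclusions for increasing cubes. We
denote the $C^*$-inductive limit by $\cF$.

The group $G$ acts on each $\cF(\Lambda)$. The fixed point algebra
$\cO(\Lambda)$ contains the bounded functions of the gauge invariant
observables located in $\Lambda$. Among these are $E$, $B$ and the real and
imaginary parts of the matter bilinears of \cite{KRS}. It also contains the
unitaries $\Gamma_\lambda$ implementing gauge transformations supported in
$\Lambda$.

\begin{definition}
The observable algebra $\cO$ is the $C^*$-inductive limit of the
$\cO(\Lambda)$, divided by the closed ideal generated by the Gauss law
constraints $\Gamma_\lambda-1$.
\end{definition}

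\subsection{The vacuum}

\begin{proposition}\label{vacuum}
\
\begin{enumerate}
\item The limit
$\mu=\lim_{\Lambda\uparrow\Z^d}\lim_{\Lambda'\uparrow\Z^d}\mu_{\Lambda,\Lambda'}$
exists on monomials and on bounded continuous cylinder functions. It is a
probability measure on $Y$, invariant under $G$ and under lattice
translations. The monomials are total in $L^2(\mu)$.
\item If $h$ is finitely supported and $\dv h=0$, then
\begin{equation}\label{gauss}
\int\cos(h,A)\,d\mu\ge\exp\bigl(-\tfrac14\|h\|_{-1/2}^2\bigr).
\end{equation}
\item The measure $\mu$ is quasi-invariant under local shifts. For smooth
cylinder functions $F$ one has
$|\int\partial_\tau F\,d\mu|\le c_\tau\|F\|_{L^2(\mu)}$.
\end{enumerate}
\end{proposition}

\pf We first prove (\ref{gauss}) for $\mu_{\Lambda,\Lambda'}$, with $h$
supported in $\Lambda^1$. By Lemma \ref{ginibre} we may delete all hopping
terms. Then $(h,A)$ is a centred Gaussian variable of variance
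$\frac12(h,D_\Lambda^{-1/2}h)$, where $D_\Lambda$ is the compression of
$\curl^*\curl$ to $\R^{\Lambda^1}$. The variational formula for an inverse,
together with $\dv h=0$, gives
\[
(h,(D_\Lambda+s^2)^{-1}h)\le(h,(-\Delta+s^2)^{-1}h).
\]
Integrating over $s$ bounds the variance by $\frac12\|h\|_{-1/2}^2$.

This bound, applied to multiples of plaquette boundaries, and Lemma
\ref{mixing}.1 show that the local marginals are tight, with uniform Gaussian
tails in $\phi$. The exponentials $e^{i(h,A)}$ are the characters of the gauge
field part of $Y_K$. Hence monomials determine any limit point and are total
in its $L^2$ space. By Lemma \ref{ginibre}, their expectations increase in
$\Lambda'$ and decrease in $\Lambda$. So the limit exists and does not depend
on the position of the cubes, which gives translation invariance. On a fixed
cylinder function, any element of $G$ acts like a transformation of finite
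support, which gives $G$-invariance. This proves points 1 and 2.

For point 3, let $\tau\in Z_\Lambda$ and $a(t)=(1-|t|)_+\tau$. Along
$X+sa$, $|s|\le1$, the derivative $\partial_a^2S$ is bounded by the integral
over $|t|\le1$ of a polynomial in finitely many $|\phi_x(t)|$. Integration by
parts and Lemma \ref{mixing}.1 give
$\E(\partial_aS)^2=\E\,\partial_a^2S\le c_\tau$. Consequently
\[
\Xi=\sup_{|s|\le1}|S(X+sa)-S(X)|\quad\text{satisfies}\quad\E\,\Xi\le c_\tau .
\]
For the density $\rho$ of $X(0)$ we have
$\partial_\tau\ln\rho=-\E(\partial_aS\mid X(0))$ and, by Jensen's inequality,
\[
\frac{\rho(y+s\tau)}{\rho(y)}=\E\bigl(e^{S(X)-S(X+sa)}\mid X(0)=y\bigr)
\ge e^{-\E(\Xi\mid X(0)=y)} .
\]
Therefore
\begin{equation}\label{fisher}
\int(\partial_\tau\ln\rho)^2\rho\le c_\tau,\qquad
\int\sup_{|s|\le1}\ln\frac{\rho(y)}{\rho(y+s\tau)}\;\rho(y)\,dy\le c_\tau .
\end{equation}
Both bounds persist for $\rho=\Omega^2$. The first does so by lower
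semicontinuity of the Dirichlet integral. For the second, apply Fatou's lemma
to finite sets of values of $s$ containing $0$, and use the continuity of
$\Omega$.

The first bound gives the asserted inequality. The second gives, for
$0\le F\le1$ and $R>0$,
\[
\int F\,d\mu_{\Lambda,\Lambda'}\le\frac{c_\tau}R
+e^R\int F(y-\tau)\,d\mu_{\Lambda,\Lambda'} .
\]
This passes to $\mu$ for continuous cylinder functions, and then extends to
Borel functions. Using it for $\pm\tau$ proves quasi-invariance. \qed

\medskip
We can now represent $\cF$ on $L^2(\mu)$. Functions act by multiplication,
and
\[
(\pi(T_\tau)\Psi)(y)=\Bigl(\frac{d\mu(y+\tau)}{d\mu(y)}\Bigr)^{1/2}\Psi(y+\tau).
\]
By quasi-invariance, $\mu$ is equivalent to the product of its marginal on
$Y_{\Lambda^c}$ with Haar measure on $Z_\Lambda$, and its local marginals are
equivalent to Haar measure. Hence $\pi$ is normal on each $\cF(\Lambda)$. The
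{\em vacuum} is the state given by the constant function $1$. The next
proposition, proved in Appendix \ref{appB}, shows that it is a limit of
ground states on non-commuting operators as well.

\begin{proposition}\label{limit}
There are cubes $\Lambda_n\subset\Lambda_n'$ exhausting $\Z^d$ whose ground
states satisfy
$\langle\Omega_n,FT_\tau\Omega_n\rangle\to\langle1,\pi(FT_\tau)1\rangle$
for all bounded cylinder functions $F$ and all local shifts $\tau$.
\end{proposition}

\subsection{Dressed representations}

\begin{definition}
A {\em dressing} is a link field $C$ with $\dv C=eq$, where $q:\Z^d\to\Z$ has
finite support. Its total charge is $Q(C)=e\sum_xq_x$.
\end{definition}

A dressing assigns fluxes to the external links of every cube, and for large
cubes they add up to $Q(C)$. It thus replaces the boundary data of
\cite{KRS}. It defines an automorphism of $\cF$ which shifts $E$ to $E+C$:
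\[
\alpha_C(F)=F,\qquad\alpha_C(T_{(g,z)})=e^{i(C,g)}T_{(g,z)} .
\]
Indeed, on $\cF(\Lambda)$ this is conjugation with a character
$e^{i(\tilde C,A)}$ of $Y_{\bar\Lambda}$. One takes $\tilde C=C$ on
$\Lambda^1$, and chooses $\tilde C$ on the links of $\partial\Lambda$ so as
to collect the outgoing flux at one site. The automorphism commutes with $G$,
and $\alpha_C(\Gamma_\lambda)=e^{-ie(q,\lambda)}\Gamma_\lambda$. Put
\[
\cH_C=\bigl\{\Psi\in L^2(\mu):\Psi(A+\nabla\lambda,e^{ie\lambda}\phi)
=e^{ie(q,\lambda)}\Psi(A,\phi)\text{ for all }\lambda\bigr\}.
\]
On $\cH_C$ the operators $\pi(\alpha_C(\Gamma_\lambda))$ equal the identity.
So $\pi\circ\alpha_C$ restricts to a locally normal representation $\pi_C$ of
$\cO$ on $\cH_C$.

For a bounded cylinder function $F\in\cH_C$, the wave functions
$Fe^{i(C,A)}\Omega_n$ satisfy the Gauss law in $\Lambda_n$ for large $n$. By
Proposition \ref{limit}, their expectations of the operators $F'T_\tau$
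converge to those of $F$ in $\pi\circ\alpha_C$. Thus $\pi_C$ describes limits
of Dirac-dressed physical states of the finite lattice.

\section{Representations of the Observable Algebra and Their Sectors}
\label{sectors}

Intertwiners between the $\pi_C$ will turn out to be functions on $Y$ that
are unchanged by local shifts of $\phi$. We study such functions first.

\subsection{Vacuum polarization}

For a real field $a_b(t)$ of bounded support, let
\[
N(a)^2=\frac1\eps\sum_t\|a(t+\eps)-a(t)\|_0^2+\int\|a(t)\|_1^2\,dt .
\]
The point of the next lemma is that no term $\int\|a(t)\|_0^2\,dt$ occurs.

\begin{lemma}\label{polar}
If $a$ is supported in $\Lambda^1$, then
$\E\bigl[(\E_A\partial_aS)^2\bigr]\le cN(a)^2+c_ae^{-\kappa t_0}$.
\end{lemma}

\pf By the triangle inequality we may assume that $a$ lives on links of one
direction $j$. Put $\Phi(A)=-\ln\int e^{-S_{mat}}d\phi$. The marginal weight
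of $A$ is $e^{-S_{em}-\Phi}$, and
$\E_A\partial_aS=\partial_a(S_{em}+\Phi)$. Integration by parts gives
\[
\E\bigl[(\E_A\partial_aS)^2\bigr]=\E\,\partial_a^2(S_{em}+\Phi),
\]
and $\partial_a^2S_{em}\le cN(a)^2$.

Let $\xi=(b,t)$ run over links of direction $j$ in $\Lambda'$ and over times,
and write $\int d\xi=\sum_b\int dt$. For two fields $a,a'$ of this direction,
\[
\Phi''(a,a')=\int\E_A\frac{\partial J_\xi}{\partial A_\xi}\,a_\xi a'_\xi\,d\xi
-\iint\Cov_A(J_\xi,J_{\xi'})\,a_\xi a'_{\xi'}\,d\xi\,d\xi' .
\]
The function $\Phi$ is defined for arbitrary paths on all links of
$\Lambda'$, and is invariant under all time-independent gauge
transformations. Taking $\lambda_x=sx_j$ shows that $\Phi''(a^2,\mathbf 1)=0$,
where $\mathbf 1$ is the constant field of direction $j$. Subtracting this
from $\Phi''(a,a)$ and symmetrizing, we get
\[
\Phi''(a,a)=\tfrac12\iint\Cov_A(J_\xi,J_{\xi'})\,(a_\xi-a_{\xi'})^2\,d\xi\,d\xi' .
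\]
By Lemma \ref{mixing}, the covariance is bounded by $ce^{-\kappa|\xi-\xi'|}$.
The terms with a time equal to $\pm t_0$ contribute at most
$c_ae^{-\kappa t_0}$. In the others, fix $\zeta=\xi'-\xi$ and use
\[
\int(a_{\xi+\zeta}-a_\xi)^2\,d\xi\le|\zeta|^2N(a)^2 .
\]
Summing over $\zeta$ proves the lemma. \qed

\subsection{Functions at infinity}

\begin{proposition}\label{tail}
Let $u\in L^\infty(\mu)$ be invariant under all local shifts of $\phi$.
\begin{enumerate}
\item The function $u$ is invariant under global rotations
$\phi\mapsto e^{i\theta}\phi$.
\item For every monomial $f$ there is a constant $c_f$ such that, for all
finitely supported $g$,
\[
\Bigl|\int f\,\bigl[u(A+g,\phi)-u(A,\phi)\bigr]\,d\mu\Bigr|
\le c_f\,\|g\|_{1/2}\,\|u\|_\infty .
\]
\item If $u$ is also invariant under all local shifts of $A$, then it is
constant.
\end{enumerate}
\end{proposition}

\pf Let $K_L=[-L,L]^d$. By quasi-invariance and Fubini's theorem, $u$ agrees
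almost everywhere with a function independent of $\phi|_{K_L}$. Hence it is
an almost everywhere limit of smooth cylinder functions $v$ with the same
property and with $\|v\|_\infty\le\|u\|_\infty$. We estimate such $v$ in the
functional integral, with errors uniform in $v$. The limits are then taken in
the order $\eps$, $t_0$, $\Lambda'$, $\Lambda$, $v\to u$, $L\to\infty$. We
may assume $\|v\|_\infty\le1$.

\smallskip
1. If $f$ is a monomial of nonzero charge, then $\E_Af=0$, because $S$ is
invariant under global rotations. Lemma \ref{mixing} gives
$|\E(fv)|\le c_fe^{-\kappa L}$. Hence $u$ is orthogonal to all monomials of
nonzero charge. Since monomials are total, the assertion follows.

\smallskip
2. Let $g\neq0$, and extend it in time by
$a_0(t)=e^{-|t|(-\Delta)^{1/2}}g$. With integrals over $t\in\R$,
\[
\int\bigl(\|\dot a_0\|_0^2+\|a_0\|_1^2\bigr)dt=2\|g\|_{1/2}^2,\qquad
\int\|a_0\|_0^2\,dt=\|g\|_{-1/2}^2<\infty .
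\]
Moreover $\sup|a_0|\le c\|g\|_{1/2}$, by the Schwarz inequality in momentum
space. Multiply $a_0$ by a slowly varying cutoff. We obtain a field $a$ of
bounded support, depending only on $g$, such that for small $\eps$
\begin{equation}\label{ext}
a(0)=g,\qquad N(a)+\sup|a|\le c\|g\|_{1/2}.
\end{equation}
For large $\Lambda$, integration by parts along $a$ gives
\[
\E(f\,\partial_gv)=\E\bigl[(f\,\partial_aS-\partial_gf)\,v\bigr].
\]
Here $\partial_aS=\partial_aS_{em}+J(a)$, with
$J(a)=\sum_b\int a_b(t)J_b(t)\,dt$.

Apply Lemma \ref{mixing}.3 to $f$, $\partial_gf$ and each $fJ_b(t)$. It
allows us to replace $v$ by $\E_Av$ on the right, with error at most
$c_{f,a}e^{-\kappa L}(1+\E|\partial_aS_{em}|)$. The last expectation is at
most $c_a$, by Lemmas \ref{polar} and \ref{mixing}.1. The remaining term is
bounded by the expectation of the modulus of
\[
\E_Af\cdot\E_A\partial_aS+\Cov_A(f,J(a))-\E_A\partial_gf .
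\]
Now $|\E_Af|\le c_f$. The second and third summands are at most
$c_f\sup|a|$, by Lemma \ref{mixing} and $\partial_gf=i(h,g)f$. Lemma
\ref{polar} and (\ref{ext}) therefore give
\[
|\E(f\,\partial_gv)|\le c_f\|g\|_{1/2}
+c_{f,a}\bigl(e^{-\kappa L}+e^{-\kappa t_0/2}\bigr).
\]
Apply this to $v(A+sg,\phi)$, integrate over $0\le s\le1$, and take the
limits.

\smallskip
3. It suffices to treat an indicator function $u$. By (\ref{bundle}) we may
take $v$ to be a function on $Y_{K_L^c}$, with $0\le v\le1$. Let $f$ be a
monomial located in a cube $\Lambda_0$, and let $L$ be large.

Multiply the hopping terms with $b\in\Lambda_0^1$ by $s\in[0,1]$, and denote
the resulting conditional expectation by $\E_{A,s}$. By Lemma \ref{mixing},
\[
\Bigl|\frac d{ds}\E_{A,s}v\Bigr|
\le\sum_{b\in\Lambda_0^1}\int|\Cov_{A,s}(P_b(t),v)|\,dt
\le c_{\Lambda_0}\int e^{-\kappa(L+|t|)}\,dt .
\]
So $\E_Av$ differs by $O(e^{-\kappa L})$ from $v^\circ=\E_{A,0}v$. This
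function is non-negative and depends only on $A$ outside $\Lambda_0^1$. Using
Lemma \ref{mixing}.3 once more, we obtain
$\E(fv)=\E(fv^\circ)+O(e^{-\kappa L})$. Lemma \ref{ginibre}.1 now yields
\[
|\E(fv)|\le\E_{\Lambda_0,\Lambda'}f\cdot\E v+c_{f,\Lambda_0}e^{-\kappa L}.
\]
Take the limits, and then let $\Lambda_0\uparrow\Z^d$. This gives
\[
\Bigl|\int fu\,d\mu\Bigr|\le\int f\,d\mu\int u\,d\mu ,
\]
and the same holds for $1-u$. The two right-hand sides add up to
$\int f\,d\mu$, which forces $\int fu\,d\mu=\int f\,d\mu\int u\,d\mu$. Since
monomials are total, $u$ is constant. \qed

\subsection{Classification}

\begin{lemma}\label{inter}
The bounded intertwiners from $\pi_C$ to $\pi_{C'}$ are multiplications by
functions $u\in L^\infty(\mu)$ satisfying
\begin{equation}\label{eigen}
\begin{aligned}
u(A+g,\phi+z)&=e^{i(C-C',g)}\,u(A,\phi),\\
u(A+\nabla\lambda,e^{ie\lambda}\phi)&=e^{ie(q'-q,\lambda)}\,u(A,\phi)
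\end{aligned}
\end{equation}
for all local shifts $(g,z)$ and all $\lambda$. Every such function is an
intertwiner.
\end{lemma}

\pf The last statement is immediate from the definitions.

Conversely, put $\chi_q=\prod_x(\phi_x/|\phi_x|)^{q_x}$, which is defined
almost everywhere. Then $\cH_C=\chi_q\cH_0$. The bounded invariant cylinder
functions are weakly dense in $L^\infty(\mu)^G$, and this algebra is maximal
abelian on $\cH_0$. So an intertwiner is multiplication by a bounded function
$u$ obeying the second line of (\ref{eigen}).

The average of $FT_\tau$ over $G$ is an observable. In $\pi_C$ it acts as the
compression of $e^{i(C,g)}F\pi(T_\tau)$ to $\cH_C$. The matrix element of the
intertwining relation between $\chi_{q'}$ and $\chi_q$ reads
\[
\int\bar\chi_{q'}F\,\bigl[e^{i(C,g)}u(y)-e^{i(C',g)}u(y+\tau)\bigr]\,
\pi(T_\tau)\chi_q\;d\mu=0 .
\]
Here $F$ is an arbitrary bounded cylinder function, and the factors
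$\bar\chi_{q'}$ and $\pi(T_\tau)\chi_q$ are nonzero almost everywhere. Hence
the bracket vanishes. \qed

\begin{theorem}\label{main}
Let $d\ge3$ and $e>0$, and let $V$ satisfy (\ref{convex}). For every dressing
$C$, the representation $\pi_C$ of $\cO$ is irreducible. Two representations
$\pi_C$ and $\pi_{C'}$ are unitarily equivalent if and only if
\[
Q(C)=Q(C')\qquad\text{and}\qquad C-C'\in\cN .
\]
For $d=3$ the second condition implies the first.
\end{theorem}

\pf For $C=C'$, Lemma \ref{inter} and Proposition \ref{tail}.3 show that
every intertwiner is a scalar. This is irreducibility.

Put $D=C-C'$, and suppose that $u\ne0$ satisfies (\ref{eigen}). Then
Proposition \ref{tail} applies to $u$. A constant $\lambda$ rotates $\phi$
globally and multiplies $u$ by $e^{-i\lambda Q(D)}$, so $Q(D)=0$. Choose a
monomial $f$ with $\int fu\,d\mu\ne0$. Point 2 of the proposition, applied to
$sg$, gives
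\[
\bigl|e^{is(D,g)}-1\bigr|\,\Bigl|\int fu\,d\mu\Bigr|
\le c_f\,|s|\,\|g\|_{1/2}\,\|u\|_\infty .
\]
Letting $s\to0$, we see that $g\mapsto(D,g)$ is bounded in the norm
$\|\cdot\|_{1/2}$. By the Riesz theorem in $L^2(\omega\,dk)$, we have
$D\in\cN$.

Conversely, let $Q(D)=0$ and $D\in\cN$. Joining the sources by paths, we find
a finitely supported $D_0$ with $\dv D_0=\dv D$. Then $h=D-D_0$ is a
divergence-free element of $\cN$.

Such elements are limits in $\cN$ of finitely supported divergence-free
fields. Indeed, if a divergence-free $h'\in\cN$ is orthogonal in $\cN$ to all
plaquette boundaries, then $\omega^{-1}\hat h'$ is annihilated by the symbols
of both $\curl$ and $\dv$. It therefore vanishes for almost every $k$.

Let $h_n\to h$ be such an approximation, and put $u_n=e^{i(D_0+h_n,A)}$. By
(\ref{gauss}),
\[
\|u_n-u_l\|_{L^2(\mu)}^2=2-2\int\cos(h_n-h_l,A)\,d\mu
\le\tfrac12\|h_n-h_l\|_{-1/2}^2 .
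\]
So $u_n$ converges to a function $u$ of modulus one. By quasi-invariance and
$G$-invariance of $\mu$, the limit satisfies (\ref{eigen}). It is therefore a
unitary intertwiner.

Finally, $|\widehat{\dv D}|\le c\,\omega|\hat D|$, and $\widehat{\dv D}$ is
continuous with value $Q(D)$ at $k=0$. For $d=3$ the function $\omega^{-3}$
is not integrable, so $D\in\cN$ forces $Q(D)=0$. \qed

\subsection{Energy}

Let $F\in\cH_C$ be a smooth cylinder function and
$\Psi_n=Fe^{i(C,A)}\Omega_n$. Let $H_n$ be the corresponding Hamiltonian
(\ref{ham}), with its lowest eigenvalue subtracted. The ground state
transformation shows that $\langle\Psi_n,H_n\Psi_n\rangle$ converges to
\[
\mathcal E_C(F)=\frac12\int\Bigl(\sum_b\Bigl|\frac{\partial F}{\partial A_b}
+iC_bF\Bigr|^2+|\partial_\phi F|^2\Bigr)d\mu .
\]
For $F\ne0$, this is finite exactly when $C\in\ell^2$.

\begin{proposition}\label{energy}
For $C\in\ell^2$ the form $\mathcal E_C$ is closable, and defines a
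self-adjoint operator $H_C\ge0$ on $\cH_C$. One has $H_01=0$, and $H_C\ge m$
if $Q(C)\ne0$. If $\pi_C\simeq\pi_{C'}$, the unitary intertwiner carries
$H_C$ to $H_{C'}$.
\end{proposition}

\pf Smooth cylinder functions are dense in $\cH_C$, as one sees by projecting
those of $L^2(\mu)$. By Proposition \ref{vacuum}.3, each partial derivative
has a densely defined adjoint. Hence the form is closable. Clearly
$\mathcal E_0(1)=0$.

If $Q(C)\ne0$, then $F$ is multiplied by a nontrivial phase under global
rotations, so $\E_AF=0$. Lemma \ref{mixing}.2 gives, in the limit,
\[
\|F\|^2\le\frac1{2m}\int|\partial_\phi F|^2\,d\mu\le\frac1m\,\mathcal E_C(F).
\]

With the notation of the previous proof, $D_0+h_n\to D$ in $\ell^2$. Hence
$u_nF\to uF$ in the form norm of $\mathcal E_{C'}$, and the closed form takes
the value $\mathcal E_C(F)$ on $uF$. The same argument applies to $\bar u$.
\qed

\subsection{Charge superselection structure}

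Let $\ell^2_T$ and $\cN_T$ denote the divergence-free subspaces of $\ell^2$
and $\cN$. The Coulomb field $C^0=\nabla\Delta^{-1}\delta_0$ lies in
$\ell^2$, because $d\ge3$.

\begin{corollary}\label{cor}
The sectors defined by dressings of finite energy are in one-to-one
correspondence with the pairs
\[
(Q,[h])\in e\Z\times\bigl(\ell^2_T/\cN_T\bigr),
\]
the pair $(Q,[h])$ being represented by $C=QC^0+h$. Each of these sectors is
invariant under lattice translations, and each charge occurs in a continuum
of them. On
\[
\cH=\bigoplus_{Q\in e\Z}\cH_{QC^0},
\]
the centre of the von Neumann algebra generated by $\cO$ consists exactly of
the bounded functions of the total charge.
\end{corollary}

\pf Write $C=\nabla\Delta^{-1}(eq)+h$ with $h\in\ell^2_T$. The field
$\nabla\Delta^{-1}(eq-Q\delta_0)$ has a bounded Fourier transform, so it lies
in $\cN$. Theorem \ref{main} now gives the correspondence.

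Translating $C$ by $x$ changes $\hat C$ by $(e^{-ikx}-1)\hat C$. This change
is neutral and lies in $\cN$, which gives translation invariance. The real
vector space $\ell^2_T/\cN_T$ is nonzero, as is shown by any transverse field
with $|\hat h|^2=\omega^{1/2-d}$. The last assertion holds because the
summands are irreducible and mutually inequivalent. \qed

\medskip
\noindent{\bf Remark:} For $d=3$, let $\gamma$ be a smooth vector field with
compact support away from the origin, and put $g_R(x)=R^{-1}\gamma(x/R)$.
Then $\|g_R\|_{1/2}^2\le\|g_R\|_0\|g_R\|_1$ is bounded. Hence
$(D,g_R)\to0$ as $R\to\infty$ for all $D\in\cN$, since this holds for
finitely supported $D$. So $\lim_R(C,g_R)$, when it exists, depends only on
the sector. In particular, if $|x|^2C(x)$ tends to a continuous function of
the direction, this function is superselected. This establishes in the
interacting model the superselection of asymptotic flux described in
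\cite{Bu}.

\section{Discussion}\label{discussion}

The finite-lattice classification of \cite{KRS} has two parts: different
charges are inequivalent, and different flux distributions of equal charge
are equivalent. By Theorem \ref{main}, the first part survives the
thermodynamic limit. The second survives precisely for changes of flux that
lie in $\cN$. The condition is the same for all $e$ and all potentials
satisfying (\ref{convex}).

Some limitations should be stated. We classify the Dirac-dressed
representations, not all irreducible representations of $\cO$. The vacuum is
the one selected by conducting walls, and we do not show that other boundary
conditions lead to the same state. The Hamiltonians $H_C$ are obtained from
limits of quadratic forms, and we do not prove convergence of the real-time
evolutions.

Convexity enters through Lemma \ref{mixing}. Some assumption of this kind is
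to be expected, since charges are screened in the Higgs regime (see
\cite[Remark 3.2]{FM2} for the Euclidean model). It would be interesting to
replace (\ref{convex}) by the condition that the model with $e=0$ lies in its
symmetric phase.

\appendix

\section{Correlation Inequalities and Decay of Correlations}\label{appA}

\noindent{\bf Proof of Lemma \ref{ginibre}:}
We adapt the duplication argument of \cite{Gi,MMP}. Write
$\phi=re^{i\vartheta}$. The paths $(A,\vartheta)$ form a connected abelian
Lie group $\mathbb G$, whose elements we denote by $\theta$. Every measure in
the lemma has a weight of the form
\[
\exp\Bigl(-\sum_j(\ell_j(\theta)-\eta_j)^2
+\sum_\alpha\gamma_\alpha r^{n_\alpha}\cos(\sigma_\alpha(\theta)-\eta_\alpha)\Bigr)
\]
with respect to Haar measure and a product measure in the variables $r_i$.
Here $\ell_j:\mathbb G\to\R$ and $\sigma_\alpha:\mathbb G\to\R/2\pi\Z$ are
homomorphisms, the $n_\alpha$ are multi-indices, and $\gamma_\alpha\ge0$.
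Unconditioned measures have $\eta=0$. Conditioning on $A$ outside
$\Lambda_0^1$ produces the weight for $(\Lambda_0,\Lambda')$ with some values
of $\eta$. A monomial has the form $r^ne^{i\sigma(\theta)}$.

Both points of the lemma therefore follow from
\begin{equation}\label{dup}
\langle r^n\cos\sigma\rangle_{\gamma,0}\ge
\langle r^n\cos(\sigma-\eta_0)\rangle_{\gamma',\eta}
\qquad(0\le\gamma'\le\gamma),
\end{equation}
for arbitrary $\eta$ and $\eta_0$, by maximizing over $\eta_0$. For
monotonicity in $\Lambda'$, note that the additional sites decouple when
their hopping terms are deleted.

Write the difference of the two sides of (\ref{dup}) as an integral over two
copies $(\theta,r)$ and $(\theta',r')$. Substitute
$\theta=\theta_1-\theta_2$, $\theta'=\theta_1+\theta_2$, which is a finite
covering of $\mathbb G\times\mathbb G$. Let $\mathcal K$ be the smallest
multiplicative convex cone containing the functions $r_i\pm r_i'$ and the
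products $k(\theta_1)k(\theta_2)$ with $k$ real and bounded. The Gaussian
factors combine to one such product, with $k$ integrable. Every element of
$\mathcal K$ has a non-negative integral against this product. The functions
$r^n\pm r'^n$ belong to $\mathcal K$, and so do
\begin{align*}
\cos\sigma(\theta)+\cos(\sigma(\theta')-\eta)
&=2\cos(\sigma(\theta_1)-\tfrac\eta2)\cos(\sigma(\theta_2)-\tfrac\eta2),\\
\cos\sigma(\theta)-\cos(\sigma(\theta')-\eta)
&=2\sin(\sigma(\theta_1)-\tfrac\eta2)\sin(\sigma(\theta_2)-\tfrac\eta2).
\end{align*}
Now use the identity
\[
2(ab\pm a'b')=(a+a')(b\pm b')+(a-a')(b\mp b').
\]
It shows that the difference of the observables and the remaining exponent
both lie in $\mathcal K$. Expanding the exponential proves (\ref{dup}). The
expansion converges absolutely, because the weight remains integrable when
all cosines are replaced by one. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{mixing}:}
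Put
\[
[\xi]^2=\sum_x\Bigl(\frac1\eps\sum_t|\xi_x(t+\eps)-\xi_x(t)|^2
+m^2\int|\xi_x(t)|^2\,dt\Bigr).
\]
The quadratic form $d\sum_x|\phi_x|^2+\sum_bP_b$ is non-negative whenever
$|U_b|\le1$. So by (\ref{convex}), $S_{mat}-\frac12[\phi]^2$ is even and
convex in $\phi$. The one-dimensional Sobolev inequality gives
$|\xi_x(t)|\le c[\xi]$. For $t=0$, the square of the best constant tends to
$1/2m$, the value at the origin of the Green function of
$-\partial_t^2+m^2$.

Points 1 and 2 now follow from the Brascamp--Lieb inequalities
\cite[Theorems 5.1 and 4.1]{BL}. The first bounds the centred moments of
linear functionals by those of the Gaussian weight $e^{-[\phi]^2/2}$. The
second bounds a variance by the expectation of the inverse Hessian evaluated
on the gradient.

For point 3 we may take $F$ and $v$ real. For vector fields $\xi(\phi)$
define
\[
\delta\xi=\xi\cdot\partial S_{mat}-\sum_k\partial_k\xi_k,\qquad
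\mathbf a(\xi,\xi')=\E_A\Bigl[\sum_k\partial_k\xi\cdot\partial_k\xi'
+S_{mat}''(\xi,\xi')\Bigr].
\]
Integration by parts gives $\E_A(\delta\xi)^2\le\mathbf a(\xi,\xi)$. The
Helffer--Sj\"ostrand representation \cite{HS} states that
$F-\E_AF=\delta\xi$, where $\xi$ solves
\[
\mathbf a(\xi,\xi')=\E_A(\partial F\cdot\xi')\quad\text{for all }\xi'.
\]

We use an exponential weight, as in \cite{CT}. Let $O$ be the set of points
$(x,t)$ on which $v$ depends. Put
$\chi=e^{-\kappa\operatorname{dist}(\cdot,O)}$ and $\zeta=\chi\xi$. Since
$\chi=1$ on $O$, for smooth $v$ we have
\[
\Cov_A(F,v)=\E_A(\xi\cdot\partial v)=\E_A(\zeta\cdot\partial v)
=\E_A(v\,\delta\zeta).
\]
Hence $|\Cov_A(F,v)|\le\|v\|_2\,\mathbf a(\zeta,\zeta)^{1/2}$, and this
extends to all $v\in L^2$ depending on $O$.

Only the nearest-neighbour terms of $S_{mat}''$ fail to commute with $\chi$.
At points a distance $l$ apart,
$(\chi-\chi')^2\le2(\cosh\kappa l-1)\chi\chi'$. Use this with $l=1$ in space
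and $l=\eps$ in time, where $\cosh\kappa\eps-1\le\eps^2(\cosh\kappa-1)$. We
obtain
\[
\mathbf a(\zeta,\zeta)-\mathbf a(\xi,\chi^2\xi)
\le\frac{(2d+2)(\cosh\kappa-1)}{m^2}\,\E_A[\zeta]^2 .
\]
Fix $\kappa$ so that the fraction is at most $\frac12$. Since
$\E_A[\zeta]^2\le\mathbf a(\zeta,\zeta)$, it follows that
\[
\mathbf a(\zeta,\zeta)\le2\,\E_A(\partial F\cdot\chi\zeta)
\le c\,e^{-\kappa R}\,\mathbf a(\zeta,\zeta)^{1/2}
\sum_{x,t}\|\partial_{\phi_x(t)}F\|_2 .
\]
This proves point 3. \qed

\section{Convergence of the Ground States}\label{appB}

Here we prove Proposition \ref{limit}. The main step is to show that the
logarithmic derivatives of $\rho=\Omega^2$ are approximately local.

Put $\beta_j=\partial_j\ln\rho$. Among probability densities on
$Z_{\Lambda,\Lambda'}$, the density $\rho$ minimizes the energy
\[
\int\Bigl(\frac18\sum_j\beta_j^2+W\Bigr)\rho .
\]
Let $K$ be a cube with $\bar K\subset\Lambda$. Denote by
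$\rho^1,\rho^2,\rho^0$ the marginal densities on $Y_{\bar K}$,
$Z_{\Lambda,\Lambda'}/Z_K$ and $Y_{\partial K}$, respectively. They are
smooth and positive, and $\beta_j^i=\partial_j\ln\rho^i$ is the corresponding
conditional expectation of $\beta_j$.

By (\ref{bundle}), $Z_{\Lambda,\Lambda'}$ is the fibre product of the first
two spaces over the third. Hence $\rho'=\rho^1\rho^2/\rho^0$ is a probability
density with marginals $\rho^1$ and $\rho^2$. Every term of $W$ is a function
on one of these two spaces, so $\int W\rho'=\int W\rho$.

The logarithmic derivative of $\rho'$ is $\beta_j^1+\beta_j^2-\beta_j^0$. It
equals $\beta_j^1$ for the coordinates of $Z_K$, and $\beta_j^2$ for the
coordinates not in $\bar K$. For the remaining $O(|\partial K|)$ coordinates,
its norm in $L^2(\rho')$ is at most $3\|\beta_j\|_{L^2(\rho)}$, which is
bounded by (\ref{fisher}). Comparing the energies of $\rho$ and $\rho'$ gives
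\begin{equation}\label{local}
\sum_{j\text{ in }Z_K}\|\beta_j-\beta_j^1\|_{L^2(\rho)}^2\le c\,|\partial K| .
\end{equation}

For fixed $K$, the functions $\sqrt{\rho^1}$ are bounded in the Sobolev space
$H^1$ by (\ref{fisher}), and the measures $\rho^1$ are tight. By Rellich's
theorem, $\rho^1$ therefore converges in $L^1$ to the marginal density of
$\mu$ in the iterated limit of Proposition \ref{vacuum}.

Given $n$, choose $K$ large, and then $\Lambda,\Lambda'$ so large that this
$L^1$ distance is at most $1/n$. Since $|\partial K|/|K|\to0$, we can arrange
by (\ref{local}) that some subcube of $K$ of side $2n+1$ contributes at most
$1/n$ to the sum. Translate all the cubes so that this subcube is centred at
the origin. Because $\mu$ is translation invariant, we obtain exhausting
cubes $K^{(n)}\subset\Lambda_n\subset\Lambda_n'$ with two properties:
\begin{enumerate}
\item the $L^1$ distance between $\rho_n^1$ and the marginal density of $\mu$
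tends to zero;
\item $\|\partial_\tau\ln(\rho_n/\rho_n^1)\|_{L^2(\rho_n)}\to0$ for every
local shift $\tau$.
\end{enumerate}

Put $r_n(y)=\rho_n(y+\tau)/\rho_n(y)$, and define $r_n^1$ in the same way
from $\rho_n^1$. Then
\[
\ln\frac{r_n(y)}{r_n^1(y)}=\int_0^1\partial_\tau\ln\frac{\rho_n}{\rho_n^1}(y+s\tau)\,ds .
\]
By (\ref{fisher}), outside a set of probability at most $c_\tau/R$ we have
$\rho_n(y)\le e^R\rho_n(y+s\tau)$ for all $s\in[0,1]$. Over the complement of
that set, the mean modulus of the right-hand side is at most
$e^R\|\partial_\tau\ln(\rho_n/\rho_n^1)\|_{L^2(\rho_n)}$, which tends to
zero. Hence $r_n/r_n^1\to1$ in probability.

Both $\sqrt{r_n}$ and $\sqrt{r_n^1}$ have norm one in $L^2(\rho_n)$, so their
difference tends to zero in $L^1(\rho_n)$. Thus
\[
\langle\Omega_n,FT_\tau\Omega_n\rangle=\int F\sqrt{r_n}\,\rho_n
=\int F(y)\sqrt{\rho_n^1(y)\rho_n^1(y+\tau)}\,dy+o(1).
\]
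By property 1, we may replace $\rho_n^1$ by the marginal density of $\mu$.
The ratio of the shifted to the unshifted marginal density is a conditional
expectation of $d\mu(y+\tau)/d\mu(y)$. By martingale convergence, the last
integral tends to $\langle1,\pi(FT_\tau)1\rangle$. \qed

\end{document}
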